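\documentclass[12pt]{amsart}

\usepackage{amsfonts,amsmath,amssymb}
\usepackage[margin=1.2in]{geometry}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\I}{\mathrm{i}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\dif}{\,\mathrm{d}}

\begin{document}

\title[Remainders for sets of integers and Euler products]{Remainders in the Wiener-Ikehara and Ingham-Karamata theorems: sets of integers and Euler products}
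\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{11M45, 11M41, 11N37, 40E05.}
\keywords{Wiener-Ikehara theorem; Ingham-Karamata theorem; Tauberian remainders; Dirichlet series; Euler products; multiplicative functions}

\begin{abstract}
We show that continuation to the whole plane yields no remainder in the Wiener-Ikehara and Ingham-Karamata theorems even for Dirichlet series with coefficients in $\{0,1\}$ or $\{-1,1\}$, and even for zero-free Euler products over a set of primes. For non-negative multiplicative functions with $f(p)\le K(p)$, where $K>1$ is any non-decreasing function, we determine the optimal remainder in the Wiener-Ikehara theorem. It improves on the classical one exactly when $\sum_p p^{-1}K(p)^{-2}$ diverges.
\end{abstract}

\maketitle

\section{Introduction}

In number theory, the Tauberian theorems of Wiener-Ikehara and Ingham-Karamata are mostly applied to ordinary Dirichlet series $F(s)=\sum_{n\ge1}f(n)n^{-s}$; see \cite{Korevaar,PTZ}. The first one says that if $f\geq0$, the series converges for $\Re s>1$, and $F(s)-a/(s-1)$ continues analytically across $\Re s=1$, then
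\begin{equation}\label{eq:WI}
\sum_{n\le x}f(n)=ax+o(x).
\end{equation}
The second one says that if $f$ is bounded and $F$ continues analytically across $\Re s=1$, then
\begin{equation}\label{eq:IK}
\sum_{n\le x}\frac{f(n)}{n}=F(1)+o(1).
\end{equation}

For general Laplace transforms, a larger domain of analyticity does not lead to smaller error terms. Debruyne and Vindas \cite{DV} proved this for half-planes, refuting a conjecture of M\"uger \cite{Muger}. Broucke, Debruyne, and Vindas \cite[Theorem 1]{BDV} then treated the whole plane. Given a positive $\rho\to0$, they constructed a non-decreasing $S$ and a smooth Lipschitz function $\tau$ such that $\cL\{\mathrm{d}S;s\}-1/(s-1)$ and $\cL\{\tau;s\}$ are entire, while $S(u)=\e^u+\Omega_\pm(\rho(u)\e^u)$ and $\tau(u)=\Omega_\pm(\rho(u))$. Here $\cL$ is the Laplace transform, and $E=\Omega_\pm(b)$ stands for $\limsup E/b>0>\liminf E/b$ at infinity. Callewaert, Neyt, and Vindas have since given a functional analytic treatment of the entire case \cite{CNV1} and a version for operator semigroups \cite{CNV2}.

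These counterexamples have no arithmetic structure, whereas the series met in applications usually count something and often have an Euler product. The guide \cite{PTZ} discusses an ordinary Dirichlet series, going back to Karamata, with coefficients $1+\cos(\log^2n)$; its error term in \eqref{eq:WI} has order $x/\log x$. We ask here whether integrality or multiplicativity of the coefficients, together with continuation to $\C$, forces some remainder. Our first result strengthens \cite[Theorem 1]{BDV} by showing that two-valued coefficients do not. Throughout, $\rho$ is an arbitrary positive function tending to $0$ at infinity.

\begin{theorem}\label{th:sets}
\leavevmode
\begin{enumerate}[label=(\roman*)]
\item For every $0<a<1$ there is a set $\cA\subset\N$ such that $\sum_{n\in\cA}n^{-s}-a/(s-1)$ extends to an entire function and
\[
\#\{n\in\cA: n\le x\}=ax+\Omega_\pm(x\rho(x)).
\]
\item There are signs $\varepsilon_n\in\{-1,1\}$ such that $F(s)=\sum_{n\geq1}\varepsilon_nn^{-s}$ extends to an entire function and
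\[
\sum_{n\le x}\frac{\varepsilon_n}{n}=F(1)+\Omega_\pm(\rho(x)).
\]
\end{enumerate}
\end{theorem}

If the pole lies to the left of $1$, the set can even be a semigroup generated by primes. For a set of primes $\cP$, let $\langle\cP\rangle$ consist of the positive integers with all their prime factors in $\cP$, and let $\zeta_\cP(s)=\prod_{p\in\cP}(1-p^{-s})^{-1}$.

\begin{theorem}\label{th:primes}
For every $0<\alpha<1$ there is a set of primes $\cP$ such that $\zeta_\cP(s)$ converges for $\Re s>\alpha$, the function $(s-\alpha)\zeta_\cP(s)$ extends to an entire function without zeros, and, with $a=\alpha^{-1}\operatorname{Res}_{s=\alpha}\zeta_\cP(s)$,
\begin{align*}
N_\cP(x)&:=\sum_{n\le x,\ n\in\langle\cP\rangle}1=ax^\alpha+\Omega_\pm(x^\alpha\rho(x)),\\
\psi_\cP(x)&:=\sum_{n\le x,\ n\in\langle\cP\rangle}\Lambda(n)=\frac{x^\alpha}{\alpha}+\Omega_\pm(x^\alpha\rho(x)),\\
m_\cP(x)&:=\sum_{n\le x,\ n\in\langle\cP\rangle}\frac{\mu(n)}{n^{\alpha}}=\Omega_\pm(\rho(x)).
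\end{align*}
\end{theorem}

The ranges of $a$ and $\alpha$ cannot be extended to include $1$ (Remark \ref{rk:ranges}). In fact, when the pole is at $s=1$, an Euler product can force a remainder, and we determine this remainder exactly. Set
\[
\theta(k)=\frac{k}{\pi}\sin\frac{\pi}{k}\quad(k\geq1),\qquad
R_K(x)=\exp\Bigl(-\sum_{p\le x}\frac{1-\theta(K(p))}{p}\Bigr).
\]
The function $\theta$ increases from $0$ to $1$, and $k^{-2}\ll 1-\theta(k)\le\pi^2/(6k^2)$.

\begin{theorem}\label{th:euler}
Let $K\colon[1,\infty)\to(1,\infty)$ be non-decreasing.
\begin{enumerate}[label=(\roman*)]
\item Let $f\ge0$ be multiplicative, with $f(p)\le K(p)$ for all primes $p$ and $f(n)\ll n^{c}$ for some $c<1/2$. Suppose that $F(s)=\sum_{n\geq1} f(n)n^{-s}$ converges for $\Re s>1$ and that $F(s)-a/(s-1)$ continues analytically across $\Re s=1$, where $a>0$. Then
\[
\sum_{n\le x}f(n)=ax+o(xR_K(x)).
\]
\item There is an $f$ as in (i), with $f(n)\ll_\varepsilon n^\varepsilon$ for all $\varepsilon>0$, such that $(s-1)F(s)$ extends to an entire function without zeros and
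\[
\sum_{n\le x}f(n)=ax+\Omega_\pm(xR_K(x)\rho(x)).
\]
If $K$ is integer-valued, so is $f$.
\end{enumerate}
\end{theorem}

Thus, for constant $K$ the optimal error term is
\[
o\bigl(x(\log x)^{-1+\frac K\pi\sin\frac\pi K}\bigr),
\]
whether one assumes continuation just across the line or to all of $\C$. In general, \eqref{eq:WI} admits no improvement in this class if and only if $\sum_pp^{-1}K(p)^{-2}<\infty$. For $K(p)\asymp(\log\log p)^{\beta}$ this means $\beta>1/2$.

The constant $1-\theta(K)$ is familiar from the theory of mean values. It occurs in Tenenbaum's effective estimates \cite{Tenenbaum}, and $1-\theta(2)=1-2/\pi$ is the Lipschitz exponent of Granville and Soundararajan \cite{GS}. What Theorem \ref{th:euler} provides is the Tauberian remainder without any loss, for bounded and unbounded $K$, and its optimality under continuation to $\C$. In contrast to the Selberg-Delange type results of \cite{BT,GK}, no error term for $\sum_{p\le x}f(p)\log p$ is assumed. Nor do we assume growth bounds on $F$; for the remainders that such bounds provide, see \cite{D1,D2}.

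Section \ref{sec:constructions} contains the tools for the examples, which are assembled in Section \ref{sec:examples}. Theorem \ref{th:euler}(i) is proved in Section \ref{sec:remainder}. The only fact about primes that we need is the prime number theorem with error term $O(x\e^{-c\sqrt{\log x}})$.

\section{Main constructions}\label{sec:constructions}

We first build a continuous density and then replace it by a discrete measure. To a non-decreasing $\kappa\colon[0,\infty)\to(1,\infty)$ we attach $\theta_0=\theta(\kappa(0))>0$ and
\[
r(u)=\exp\Bigl(-\int_1^u\frac{1-\theta(\kappa(v))}{v}\dif v\Bigr)\quad(u\ge1),\qquad r(u)=1\quad(0\le u<1).
\]
Then
\begin{equation}\label{eq:r}
r(u)\text{ is non-increasing and }u^{1-\theta_0}r(u)\text{ is non-decreasing.}
\end{equation}
As $\theta\circ\kappa$ is bounded and monotone, Mertens' estimate and partial summation give
\begin{equation}\label{eq:rR}
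r(u)\asymp R_K(\e^u)\qquad\text{if }\kappa(v)=K(\e^{cv})\text{ for some }c>0.
\end{equation}

The density in \cite{BDV} is $1+\cos(uW(u))$, whose frequency drifts slowly to infinity. We keep the idea of a slowly growing frequency, but we use square waves of height about $\kappa$, hold the frequency fixed on long intervals, and glue the pieces with a Gaussian kernel.

\begin{lemma}\label{lem:model}
Suppose that $\kappa(v)\ll1+v$. Let $1=U_1<U_2<\cdots$ be integers and put $z_j=1/U_{j+1}+\I j$. There is a measurable, locally bounded $\gamma\geq0$ on $[1,\infty)$ such that $\gamma$ and the transforms
\[
L_0(z)=\int_1^\infty\gamma(u)\e^{-zu}\dif u,\qquad L_1(z)=\int_1^\infty\frac{\gamma(u)}{u}\e^{-zu}\dif u\qquad(\Re z>0)
\]
have the following properties:
\begin{enumerate}[label=(\alph*)]
\item $u^{-2}\le\gamma(u)\le\kappa(2u)-u^{-2}$ for all large $u$;
\item $L_0(z)-1/z$ and $L_1(z)+\log z$ extend to entire functions;
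\item for some $c>0$ and all $j\geq1$,
\[
|L_0(z_j)|\ge cU_{j+1}-O(U_j),\qquad(-1)^j\Re L_1(z_j)\ge\log\bigl(U_{j+1}r(U_{j+1})\bigr)-O(U_j).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\varphi(u,v)=(2\pi v)^{-1/2}\e^{-(u-v)^2/(2v)}$ and $\omega(z)=z^2/2-z$. We use the classical integrals
\[
\int_0^\infty\varphi(u,v)\dif v=1\quad(u>0),\qquad\int_{-\infty}^\infty\varphi(u,v)\e^{-zu}\dif u=\e^{v\omega(z)}.
\]
Put $q_v=1$ for $0<v<1$. For $U_j\le v<U_{j+1}$, put
\[
q_v(u)=\frac1v+\Bigl(1-\frac1v\Bigr)\kappa(v)\,\mathbf 1\Bigl\{\operatorname{dist}\bigl(j(u-\pi),2\pi\mathbb Z\bigr)\le\frac{\pi}{\kappa(v)}\Bigr\}.
\]
This function has Fourier series $1+\sum_{n\ne0}c_n(v)\e^{\I nju}$, where
\[
|c_n(v)|\le1,\qquad c_1(v)=(-1)^j\Bigl(1-\frac1v\Bigr)\theta(\kappa(v)).
\]
We define
\[
\gamma(u)=\int_0^\infty q_v(u)\varphi(u,v)\dif v,\qquad u\geq1.
\]
For $v\le2u$ we have $1/(2u)\le q_v(u)\le\kappa(2u)-(\kappa(0)-1)/(2u)$. For $v>2u$ we have $\varphi(u,v)\le\e^{-v/8}$, so that $\int_{2u}^\infty\kappa(v)\varphi(u,v)\dif v\ll\e^{-u/5}$. This gives local boundedness and (a).

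For $u\in\R$ let $\gamma_0(u)=\int_1^\infty(q_v(u)-1)\varphi(u,v)\dif v$; then $\gamma=1+\gamma_0$ on $[1,\infty)$. If $0<\beta<2$, then $\omega(\beta)<0$ and
\[
\int_{-\infty}^\infty\int_1^\infty|q_v(u)-1|\varphi(u,v)\e^{-\beta u}\dif v\dif u\ll\int_1^\infty v\e^{v\omega(\beta)}\dif v<\infty.
\]
Hence $B_0(z)=\int_{-\infty}^1\gamma_0(u)\e^{-zu}\dif u$ is analytic for $\Re z<2$ and bounded for $0\le\Re z\le1$. By Fubini's theorem and termwise integration of the Fourier series against the Gaussian, we have for $0<\Re z<2$
\begin{equation}\label{eq:L0}
L_0(z)=\frac{\e^{-z}}{z}-B_0(z)+\sum_{l\ge1}\sum_{n\ne0}\int_{U_l}^{U_{l+1}}c_n(v)\e^{v\omega(z-\I nl)}\dif v.
\end{equation}
Note that $\Re\omega(\beta+\I t)=\omega(\beta)-t^2/2$. So, on a given compact set of $z$, we have $\Re\omega(z-\I nl)\le-(nl)^2/4$ for all but finitely many pairs $(l,n)$. Every term of the double series is entire, and therefore so is its sum. Thus $L_0(z)-1/z$ is analytic for $\Re z<2$ as well as for $\Re z>0$. Since $L_1'=-L_0$, we obtain (b).

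Now take $z=\beta+\I j$ with $0<\beta\le1$, and write $U=U_{j+1}$. The terms of the double series with $nl\ne j$ contribute at most $\int_1^\infty\sum_{m\ne0}\e^{-vm^2/2}\dif v=O(1)$ in modulus. Those with $nl=j$ and $l<j$ contribute at most $U_j$. The only other term has $l=j$ and $n=1$. As $\omega(\beta)\ge-\beta$, we find
\[
(-1)^j\Re L_0(\beta+\I j)\ge\int_1^{U}\Bigl(1-\frac1v\Bigr)\theta(\kappa(v))\e^{-\beta v}\dif v-O(U_j),
\]
uniformly in $\beta$. The choice $\beta=1/U$ gives the first part of (c). Integrating over $1/U\le\beta\le1$ and using $L_1(1+\I j)=O(1)$, we get
\begin{align*}
(-1)^j\Re L_1(z_j)&\ge\int_1^U\Bigl(1-\frac1v\Bigr)\theta(\kappa(v))\frac{\e^{-v/U}-\e^{-v}}{v}\dif v-O(U_j)\\
&\geq\int_1^U\frac{\theta(\kappa(v))}{v}\dif v-O(U_j),
\end{align*}
and the last integral equals $\log(Ur(U))$.
\end{proof}

Rounding a density in the obvious way changes the counting function by $O(1)$, which preserves continuation only to $\Re s>0$. To reach the whole plane we match more and more moments on short intervals and pass each rounding error on to the next interval. Andersson \cite{Andersson} used a scheme of this kind to continue Euler products with unimodular coefficients to $\C$. He notes that finitely many values can be used as well, and attributes the first entire zero-free example to Nazarov. See also \cite{Gunturk} for power series. The version below allows sparse sets, and densities that come close to their extreme values; we need both features.

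Let $k\colon[1,\infty)\to[1,\infty)$ be non-decreasing with $k(x)\ll\log 2x$. We treat two settings at once. In each, $\cA$ is a subset of $\cN$ and $\delta_n$ is the unit mass at $n$.
\begin{enumerate}[label=(\Roman*)]
\item $\cN=\N$, $m(x)=1$, and $\Pi=\sum_{n\in\cA}k(n)\delta_n$.
\item $\cN$ is the set of primes, $m(x)=1/\log x$, and $\Pi=\sum_{p\in\cA}k(p)\sum_{\nu\ge1}\nu^{-1}\delta_{p^\nu}$.
\end{enumerate}
In both settings,
\begin{equation}\label{eq:PNT}
\#\{n\in\cN:n\le x\}=\int_\e^xm(y)\dif y+O\bigl(x\e^{-c\sqrt{\log x}}\bigr).
\end{equation}

\begin{lemma}\label{lem:discrete}
Let $0<\alpha\le1$, and let $g$ be a measurable, locally bounded function on $[\e,\infty)$ such that, for all large $x$,
\begin{equation}\label{eq:g}
\frac{x^{\alpha-1}}{\log^3x}\le g(x)\le\min\Bigl\{x^{\alpha-1}\log^2x,\ k(x/2)-\frac1{\log^3x}\Bigr\}.
\end{equation}
In either setting there is a set $\cA\subset\cN$ such that the integrals in
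\[
\Delta(s)=\int_1^\infty x^{-s}\dif\Pi(x)-\int_\e^\infty x^{-s}g(x)m(x)\dif x
\]
converge absolutely for $\Re s>\alpha$, the function $\Delta$ extends to an entire function, and $|\Delta(s)|+|\Delta'(s)|\ll|s|$ for $\Re s\ge\alpha$.
\end{lemma}

\begin{proof}
Starting from a large $x_0$, define
\[
\ell_j=\log x_j,\quad h_j=\exp(-\ell_j^{1/3}),\quad x_{j+1}=(1+h_j)x_j,\quad I_j=(x_j,x_{j+1}],\quad M_j=\lceil\ell_j^{3/4}\rceil.
\]
The lengths $|I_j|=h_jx_j$ increase with $j$. We let $\cA\cap[1,x_0]=\emptyset$ and $\eta_{-1}=0$. By induction we shall choose $\cA\cap I_j$ and a positive measure $\eta_j$ on $I_j$ so that
\begin{equation}\label{eq:ind}
\|\eta_j\|\le M_jk(x_{j+1}),\qquad\sum_{n\in\cA\cap I_j}k(n)\le x_j^\alpha h_j\ell_j^3,
\end{equation}
and so that the measure
\[
\xi_j=(\Pi-gm\dif x)|_{I_j}+\eta_j-\eta_{j-1}
\]
annihilates all polynomials of degree less than $M_j$. Here $\|\cdot\|$ is the total variation. During the induction, implied constants are independent of $j$ and $x_0$, and we drop the index from $x_j,\ell_j,h_j,I_j,M_j$.

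Let $\Pi^*$ be the part of $\Pi|_I$ that comes from the terms with $\nu\ge2$; in setting (I), $\Pi^*=0$. It involves only primes $p\le\sqrt{2x}$, so it is already determined. Each prime has at most one power in $I$, and summing \eqref{eq:ind} over the relevant earlier intervals gives $\|\Pi^*\|\ll x^{\alpha/2}\ell^3$. On the real polynomials $Q$ of degree less than $M$, consider the linear functional
\[
\Phi(Q)=\int_IQgm\dif y+\int Q\dif\eta_{j-1}-\int Q\dif\Pi^*.
\]
Let $\lambda=\min\{k(x),2x^{\alpha-1}\ell^2\}$ and $Q_+=\max\{Q,0\}$. We claim that
\begin{equation}\label{eq:dual}
\Phi(Q)\le\lambda\sum_{n\in\cN\cap I}Q_+(n).
\end{equation}
We may assume that $\max_I|Q|=1$. With $\epsilon=x^{\alpha-1}\ell^{-3}/2$, hypothesis \eqref{eq:g} gives $\epsilon\le g\le\lambda-\epsilon$ on $I$, and hence $Qg\le\lambda Q_+-\epsilon|Q|$ there. Markov's inequality $|Q'|\le2M^2/|I|$ implies
\[
\epsilon\int_I|Q|m\dif y\gg\frac{\epsilon|I|}{M^2\ell}\gg x^\alpha h\ell^{-6}.
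\]
The variation of $Q_+$ on $I$ is at most $2M$, so \eqref{eq:PNT} yields
\[
\lambda\int_IQ_+m\dif y=\lambda\sum_{n\in\cN\cap I}Q_+(n)+O\bigl(x^\alpha\ell^3\e^{-c\sqrt\ell}\bigr).
\]
Finally, the extremal property of the Chebyshev polynomials gives $|Q|\le6^M$ on $I_{j-1}$, so the last two terms of $\Phi(Q)$ are $O(6^M\ell^2+x^{\alpha/2}\ell^3)$. All these error terms are $o(x^\alpha h\ell^{-6})$, which proves \eqref{eq:dual} if $x_0$ is large enough.

The right side of \eqref{eq:dual} is the support function of the compact convex set of functionals $Q\mapsto\sum_{n\in\cN\cap I}w_nQ(n)$ with $0\le w_n\le\lambda$. So $\Phi$ belongs to this set. As $\lambda\le k(n)$ on $I$, the polytope
\[
\Bigl\{(w_n)_{n\in\cN\cap I}:\ 0\le w_n\le k(n),\ \sum_nw_nQ(n)=\Phi(Q)\text{ whenever }\deg Q<M\Bigr\}
\]
is not empty. Let $(w_n)$ be one of its vertices. There are $M$ linear equations, so $0<w_n<k(n)$ for at most $M$ values of $n$. Set
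\[
\cA\cap I=\{n:w_n=k(n)\},\qquad\eta_j=\sum_{w_n<k(n)}w_n\delta_n.
\]
Then $\int Q\dif\xi_j=\sum_nw_nQ(n)-\Phi(Q)=0$ for $\deg Q<M$. The first bound in \eqref{eq:ind} is clear, and the second follows from $\sum_nw_n=\Phi(1)\ll x^\alpha h\ell^2$. This completes the induction.

We now have $\Pi([1,y])\ll y^\alpha\log^3y$ and $\|\xi_j\|\ll x_j^\alpha h_j\ell_j^3$. Since the $\eta_j$ telescope, for $\Re s>\alpha$,
\begin{equation}\label{eq:Delta}
\Delta(s)=-\int_\e^{x_0}y^{-s}g(y)m(y)\dif y+\sum_{j\ge0}\int y^{-s}\dif\xi_j(y).
\end{equation}
The measure $\xi_j$ is supported in $|y-x_j|\le h_jx_j$. If $|s|\le X$, Cauchy's estimates on the disc $|y-x_j|\le x_j/2$ show that on this support $y^{-s}$ differs from a polynomial of degree less than $M_j$ by
\[
O_X\bigl(x_j^X(2h_j)^{M_j}\bigr)=O_X\bigl(\exp(X\ell_j-\tfrac12\ell_j^{13/12})\bigr).
\]
The $j$-th term of the series in \eqref{eq:Delta} is thus $O_X(h_j/x_j)$, and $\sum_jh_j/x_j\ll\int_1^\infty y^{-2}\dif y$. So $\Delta$ is entire. If $\Re s\ge\alpha$, then $y^{-s}$ and $y^{-s}\log y$ differ from constants by $O(|s|x_j^{-\alpha}h_j\ell_j)$ on the support of $\xi_j$. Hence
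\[
|\Delta(s)|+|\Delta'(s)|\ll1+|s|\sum_jh_j^2\ell_j^4\ll1+|s|\int_1^\infty u^4\e^{-u^{1/3}}\dif u\ll|s|.\qedhere
\]
\end{proof}

The last lemma is a variant of Landau's classical argument for oscillation theorems.

\begin{lemma}\label{lem:omega}
Let $E$ be real, measurable, and locally bounded on $[0,\infty)$. Suppose that $G(z)=\cL\{E;z\}$ converges absolutely for $\Re z>0$ and is bounded on the interval $(0,1]$. Let $b$ be positive, bounded, and measurable. If $|G(z)|/(1+\cL\{b;\Re z\})$ is unbounded on $0<\Re z\le1$, then $E=\Omega_\pm(b)$.
\end{lemma}

\begin{proof}
Otherwise, for one choice of sign, $\pm E(u)\le b(u)$ for all large $u$. For these $u$ we have $|E(u)|\le2b(u)\mp E(u)$. So, for $0<\sigma=\Re z\le1$,
\[
|G(z)|\le2\cL\{b;\sigma\}\mp G(\sigma)+O(1)\ll1+\cL\{b;\sigma\}.\qedhere
\]
\end{proof}

\section{The examples}\label{sec:examples}

Each example starts from a function $\kappa(v)\ll 1+v$, and the sequence $(U_j)$ is then chosen as follows. Let $\tilde\rho(u)=\min\{1,\sup_{x\ge\e^u}\rho(x)\}$. By \eqref{eq:r}, we have $Ur(U)\to\infty$ and $r(Uy)\le r(U)\max\{1,y^{\theta_0-1}\}$. Dominated convergence therefore gives $\cL\{\tilde\rho;1/U\}=o(U)$ and $\cL\{\tilde\rho r;1/U\}=o(Ur(U))$ as $U\to\infty$. Given $U_j$, we take the integer $U=U_{j+1}$ so large that
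\begin{equation}\label{eq:U}
1+\cL\{\tilde\rho;1/U\}\le\e^{-U_j^2}U,\qquad1+\cL\{\tilde\rho r;1/U\}\le\e^{-U_j^2}Ur(U).
\end{equation}
Let $\gamma$, $L_0$, $L_1$, and $z_j$ be as in Lemma \ref{lem:model}. For $E$ and $G$ as in Lemma \ref{lem:omega}, we obtain the criteria
\begin{align}
|G(z_j)|\ge\e^{-O(U_j)}U_{j+1}\text{ infinitely often}&\ \Longrightarrow\ E=\Omega_\pm(\tilde\rho),\label{eq:crit1}\\
|G(z_j)|\ge\e^{-O(U_j)}U_{j+1}r(U_{j+1})\text{ infinitely often}&\ \Longrightarrow\ E=\Omega_\pm(\tilde\rho r).\label{eq:crit2}
\end{align}
In checking them we may ignore factors of order $|z_j|\ll j\le U_j$. By \eqref{eq:U} we may also ignore additive terms $O(U_j)$, such as $\Delta(\alpha+z_j)$ and $\Delta'(\alpha+z_j)$. All the transforms $G$ below are analytic at $0$, hence bounded on $(0,1]$.

\begin{example}[Proof of Theorem \ref{th:sets}(i)]\label{ex:set}
Take $\kappa=1/a$. By Lemma \ref{lem:model}(a), Lemma \ref{lem:discrete} applies in setting (I) with $\alpha=1$, $k=1$, and $g(x)=a\gamma(\log x)$. We get a set $\cA$ with
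\[
D(s):=\sum_{n\in\cA}n^{-s}=aL_0(s-1)+\Delta(s),
\]
so $D(s)-a/(s-1)$ is entire. The function $E(u)=\e^{-u}\#\{n\in\cA:n\le\e^u\}-a$ has Laplace transform $G(z)=D(1+z)/(1+z)-a/z$. Lemma \ref{lem:model}(c) gives $|D(1+z_j)|\gg U_{j+1}$ for large $j$, and \eqref{eq:crit1} applies.
\end{example}

\begin{example}[Proof of Theorem \ref{th:sets}(ii)]
In Example \ref{ex:set} take $a=1/2$, and let $\varepsilon_n$ be $1$ on $\cA$ and $-1$ elsewhere. Then $F=2D-\zeta$ is entire, and $E(u)=\sum_{n\le\e^u}\varepsilon_n/n-F(1)$ has Laplace transform $(F(1+z)-F(1))/z$. Since $\zeta(1+z_j)\ll j$, we conclude again by \eqref{eq:crit1}.
\end{example}

\begin{example}[Proof of Theorem \ref{th:primes}]
Take $\kappa(v)=2+v$, so that $r\asymp1$. Because $\alpha<1$, the function $g(x)=x^{\alpha-1}\gamma(\log x)$ satisfies \eqref{eq:g} with $k=1$. Lemma \ref{lem:discrete} in setting (II) provides a set of primes $\cP$ with
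\[
\log\zeta_\cP(s)=L_1(s-\alpha)+\Delta(s),\qquad-\frac{\zeta_\cP'}{\zeta_\cP}(s)=L_0(s-\alpha)-\Delta'(s)
\]
for $\Re s>\alpha$. By Lemma \ref{lem:model}(b), $(s-\alpha)\zeta_\cP(s)$ is the exponential of an entire function. The Laplace transforms of $\e^{-\alpha u}N_\cP(\e^u)-a$, of $\e^{-\alpha u}\psi_\cP(\e^u)-1/\alpha$, and of $m_\cP(\e^u)$ are
\[
\frac{\zeta_\cP(\alpha+z)}{\alpha+z}-\frac az,\qquad-\frac{\zeta_\cP'(\alpha+z)}{(\alpha+z)\zeta_\cP(\alpha+z)}-\frac1{\alpha z},\qquad\frac1{z\zeta_\cP(\alpha+z)}.
\]
By Lemma \ref{lem:model}(c), the inequality in \eqref{eq:crit1} holds for the first when $j$ is large and even, for the second when $j$ is large, and for the third when $j$ is large and odd.
\end{example}

\begin{example}[Proof of Theorem \ref{th:euler}(ii)]
Let $k(x)=\min\{K(x),2+\lfloor\log x\rfloor\}$ and $\kappa(v)=k(\e^{v/4})$. Since $0\le\theta(K(p))-\theta(k(p))\ll(\log p)^{-2}$, relation \eqref{eq:rR} gives $r(u)\asymp R_k(\e^u)\asymp R_K(\e^u)$. Since $\kappa(2\log x)=k(\sqrt x)$, the function $g(x)=\gamma(\log x)$ satisfies \eqref{eq:g} with $\alpha=1$. Let $\cP$ be the set given by Lemma \ref{lem:discrete} in setting (II), and define $f$ by
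\[
F(s)=\prod_{p\in\cP}(1-p^{-s})^{-k(p)}=\exp\bigl(L_1(s-1)+\Delta(s)\bigr).
\]
Then $(s-1)F(s)$ is entire and zero-free, and its value $a$ at $s=1$ is positive. For $\nu\geq1$ we have $f(p^\nu)=0$ if $p\notin\cP$, while for $p\in\cP$
\[
0\le f(p^\nu)=\binom{k(p)+\nu-1}{\nu}\le\min\bigl\{k(p)^\nu,(\nu+1)^{\lceil k(p)\rceil}\bigr\}.
\]
Thus $f(p)\le K(p)$, and $f$ is integer-valued if $K$ is. Using the first bound for large $p$ and the second for small $p$, we get $f(n)\ll_\varepsilon n^\varepsilon$. Finally, $\e^{-u}\sum_{n\le\e^u}f(n)-a$ has Laplace transform $F(1+z)/(1+z)-a/z$. By Lemma \ref{lem:model}(c), it satisfies the inequality in \eqref{eq:crit2} for large even $j$.
\end{example}

\begin{remark}\label{rk:ranges}
By Landau's theorem, a Dirichlet series with non-negative coefficients is singular at its abscissa of convergence. If $a=1$ in Theorem \ref{th:sets}(i), the complement of $\cA$ must therefore be finite. If $\zeta_\cP$ has a simple pole at $1$, the same theorem shows that the series of $\log(\zeta/\zeta_\cP)$ converges at some $\sigma\in(0,1)$. Then the series of $\zeta_\cP/\zeta$ converges absolutely at $\sigma$, and $N_\cP(x)=ax+O(x^\sigma)$. So Theorem \ref{th:primes} fails for $\alpha=1$.
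\end{remark}

\section{The remainder for Euler products}\label{sec:remainder}

It remains to prove Theorem \ref{th:euler}(i). We follow the plan of Hal\'asz's mean value theorem \cite{Halasz1}: the error term is bounded by its own average, which is then estimated by Plancherel's theorem. Since $f(p)$ may be unbounded, we also have to show that $F$ can be nearly extremal at only boundedly many well-spaced frequencies.

Let $\kappa(v)=K(\e^v)$, and put
\begin{gather*}
S(x)=\sum_{n\le x}f(n),\qquad E(u)=\e^{-u}S(\e^u)-a,\qquad E^*(l)=\sup_{l\le u\le l+1}|E(u)|,\\
Z(s)=\sum_p\frac{f(p)}{p^s},\qquad Y(u)=\sum_{p\le\e^u}\frac{f(p)\log p}{p}.
\end{gather*}
By \eqref{eq:rR} we must show that $E(u)=o(r(u))$. The Wiener-Ikehara theorem gives $E(u)=o(1)$, so $S(x)\ll x$, and we may assume that $r(u)\to0$. Constants may depend on $f$ and $K$. We write $\hat w(t)=\int_\R w(u)\e^{-\I tu}\dif u$.

The bound $f(n)\ll n^c$ shows that $F=H\e^Z$, where the product
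\[
H(s)=\prod_p\e^{-f(p)p^{-s}}\sum_{\nu\ge0}f(p^\nu)p^{-\nu s}
\]
converges absolutely for $\Re s>c+1/2$. In particular $H$ and $H'$ are bounded on $\Re s\ge1$, and $H(1)>0$.

\begin{lemma}\label{lem:average}
For $u\geq0$ we have $Y(u)=u+O(1)$ and
\begin{equation}\label{eq:average}
u|E(u)|\ll1+\sum_{0\le l\le u}E^*(l).
\end{equation}
\end{lemma}

\begin{proof}
Let $Y_0(u)=Y(u)-u$ for $u\ge0$ and $Y_0(u)=0$ for $u<0$. As $F/H$ has a simple pole at $1$, the function $A(z)=\cL\{\mathrm{d}Y_0;z\}=-Z'(1+z)-1/z$ is analytic on a disc about $0$. Take a Schwartz function $\chi\ge0$ with integral $1$, positive on $[-1,1]$, and with $\hat\chi$ supported in a sufficiently small interval about $0$. For $\sigma>0$,
\[
\int\chi(u-v)\e^{-\sigma v}\dif Y_0(v)=\frac1{2\pi}\int A(\sigma+\I t)\hat\chi(t)\e^{\I ut}\dif t.
\]
Let $\sigma\to0$, using monotone convergence for $\mathrm{d}Y$ and $\mathrm{d}v$ separately. We find that $(\chi*\mathrm{d}Y_0)(u)\ll(1+|u|)^{-2}$. This implies $Y(u+1)-Y(u)\ll1$ and, after integration, $\chi*Y_0=O(1)$. Since $|Y_0(u)-Y_0(u-y)|\ll1+|y|$, it follows that $Y_0=O(1)$.

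Next,
\[
S(x)\log x+O(x)=\sum_{n\le x}f(n)\log n=\sum_{p,\ \nu\ge1}f(p^\nu)\log p^\nu\sum_{n\le x/p^\nu,\ p\nmid n}f(n).
\]
The terms with $\nu\ge2$ contribute $O(x)$. Dropping the condition $p\nmid n$ when $\nu=1$ costs $O(x\sum_{p,\,\nu\geq1}f(p)f(p^\nu)p^{-\nu-1}\log p)=O(x)$. Dividing by $x=\e^u$, we obtain
\[
u(a+E(u))=\int_{[0,u]}(a+E(u-v))\dif Y(v)+O(1),
\]
and \eqref{eq:average} follows from $Y(u)=u+O(1)$.
\end{proof}

For $U\ge1$ let
\[
\cD(t)=\sum_{p\le\e^U}\frac{f(p)}p\bigl(1-\cos(t\log p)\bigr).
\]
From $Y(u)=u+O(1)$ we get $Z(1+1/U+\I t)=\sum_{p\le\e^U}f(p)p^{-1-\I t}+O(1)$ and $\sum_{p\le\e^U}f(p)/p=\log U+O(1)$. Therefore
\begin{equation}\label{eq:eZ}
\bigl|\e^{Z(1+1/U+\I t)}\bigr|\asymp U\e^{-\cD(t)}.
\end{equation}
Part (a) of the next lemma is a rearrangement estimate of the type used in \cite{Tenenbaum}. The sumset argument in part (b) is modeled on Hal\'asz's treatment of concentration functions \cite{Halasz2}. We call a set of real numbers \emph{separated} if its points are at mutual distance at least $1$.

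\begin{lemma}\label{lem:freq}
There are $C>0$ and $J\in\N$ such that, for all $U\ge1$ and $T\ge3$:
\begin{enumerate}[label=(\alph*)]
\item $\e^{-\cD(t)}\le r(U)(\log T)^C$ for $1\le t\le T$;
\item every separated set of $J$ points in $[1,T]$ contains a point $t$ with
\[
\e^{-\cD(t)}\le r(U)^{1+\theta_0/2}(\log T)^C.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Let $V$ run over the powers of $2$ in $[1,U/2]$. By monotonicity,
\[
\log\frac1{r(U)}=\log2\sum_V\bigl(1-\theta(\kappa(2V))\bigr)+O(1).
\]
Call $V$ good if $V\ge V_0+(\log T)^3$ and $\kappa(2V)\le V$, where $V_0$ is a large constant. Since $1-\theta(k)\ll k^{-2}$, the other $V$ contribute $O(\log\log T)$ to this sum. Fix a good $V$, put $k=\kappa(2V)$, let $\sum'$ denote summation over the primes with $V<\log p\le2V$, and set
\[
d(t)=\sum\nolimits'\frac{f(p)}p\bigl(1-\cos(t\log p)\bigr),\qquad W=\sum\nolimits'\frac{f(p)}p=\log2+O(1/V).
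\]
Given a separated set of $J$ points in $[1,T]$, let $\bar d$ be the average of $d$ over it. It suffices to prove
\begin{align}
d(t)&\ge(1-\theta(k))\log2-O(1/V)\qquad(1\le t\le T),\label{eq:da}\\
\bar d&\ge(1+\theta_0/2)(1-\theta(k))\log2,\label{eq:db}
\end{align}
because summation over the good $V$ then gives (a) and (b).

Let $\Psi$ be a $2\pi$-periodic function with mean $\Psi_0$, whose supremum norm and Lipschitz constant are $O(1)$. By the prime number theorem and partial summation,
\[
\sum\nolimits'\frac{\Psi(t\log p)}p=\int_V^{2V}\frac{\Psi(tv)}v\dif v+O\bigl(|t|V\e^{-c'\sqrt V}\bigr)\qquad(|t|\ge1)
\]
with an absolute $c'>0$. As $T\le\exp(V^{1/3})$, an integration by parts now gives
\begin{equation}\label{eq:equi}
\sum\nolimits'\frac{\Psi(t\log p)}p=\Psi_0\log2+O\Bigl(\frac1{|t|V}\Bigr)\qquad(1\le|t|\le VT).
\end{equation}
The function $\Psi(y)=k(\cos y-\cos(\pi/k))_+$ is admissible uniformly in $k$, and its mean is $\theta(k)-\cos(\pi/k)$. Since $0\le f(p)\le k$ in our range,
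\[
\sum\nolimits'\frac{f(p)}p\cos(t\log p)\le W\cos\frac\pi k+\sum\nolimits'\frac{\Psi(t\log p)}p=\theta(k)\log2+O(1/V).
\]
This is \eqref{eq:da}.

Let now $\cT\subset[1,VT]$ be any separated set, with $N$ points. By the Cauchy-Schwarz inequality and \eqref{eq:equi} with $\Psi(y)=\e^{\I y}$,
\[
\Bigl|\sum\nolimits'\frac{f(p)}p\sum_{t\in\cT}p^{\I t}\Bigr|^2\le Wk\sum\nolimits'\frac1p\Bigl|\sum_{t\in\cT}p^{\I t}\Bigr|^2\ll kN\Bigl(1+\frac{\log(VT)}V\Bigr)\ll kN.
\]
Hence, for a constant $C_1$,
\begin{equation}\label{eq:sieve}
\frac1N\sum_{t\in\cT}d(t)\ge W-C_1\sqrt{k/N}.
\end{equation}
We fix $V_0$ and $J$ so large that $W-C_1\sqrt{14/J}\ge\max\{1/2,(1-\theta_0/2)\log2\}$ for every good $V$. If $k<7$, we apply \eqref{eq:sieve} to the $J$ given points. This proves \eqref{eq:db}, since $1-\theta_0/2\ge(1+\theta_0/2)(1-\theta_0)$ and $\theta(k)\geq\theta_0$.

Suppose that $k\ge7$, and let $q=\lceil k/7\rceil\le2k/7$. Let $t_1<\dots<t_n$ be those of the given points at which $d\le2\bar d$; then $n\ge J/2$. The set
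\[
\cT=\{lt_n+t_j:\ 0\le l<q,\ 1\le j\le n\}
\]
is separated, lies in $[1,VT]$, and has $qn\ge kJ/14$ points. Since $d(t)=\frac12\sum'f(p)p^{-1}|1-p^{\I t}|^2$, the function $\sqrt d$ is subadditive, so $d\le2q^2\bar d$ on $\cT$. Now \eqref{eq:sieve} gives $2q^2\bar d\ge1/2$, and hence $\bar d\ge3/k^2$. This implies \eqref{eq:db}, because $1-\theta(k)\le\pi^2/(6k^2)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:euler}(i)]
Let $U\to\infty$, and put $\sigma=1/U$ and $T=\lceil r(U)^{-2}\rceil$. The transform $G(z)=\cL\{E;z\}=F(1+z)/(1+z)-a/z$ is analytic on $\Re z\ge0$. Write
\[
B_n=\Bigl(\int_n^{n+1}|G'(\sigma+\I t)|^2\dif t\Bigr)^{1/2},\qquad b_n=\max_{n\le t\le n+1}\e^{-\cD(t)}.
\]
We first show that
\begin{equation}\label{eq:Bn}
\sum_{-T\le n<T}B_n=o\bigl(U^{3/2}r(U)\bigr).
\end{equation}
By symmetry it is enough to consider $n\ge0$. The function $y\mapsto\int_{(y,y+1]}\e^{-(\sigma+\I n)v}\dif Y(v)$ vanishes for $y<-1$ and is $O(\e^{-\sigma y})$. Its Fourier transform has modulus $|Z'(1+\sigma+\I n+\I t)|\,|2t^{-1}\sin(t/2)|$. Plancherel's theorem therefore gives $\int_n^{n+1}|Z'(1+\sigma+\I t)|^2\dif t\ll U$, uniformly in $n$. Together with $|F|+|F'|\ll|\e^Z|(1+|Z'|)$ and \eqref{eq:eZ}, this yields
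\[
B_n\ll U^{3/2}\frac{b_n}n+\frac1{n^2}\qquad(n\ge1).
\]
Lemma \ref{lem:freq}(a) gives $b_n\le r(U)\log^C(n+2)$ for $n\geq1$. Lemma \ref{lem:freq}(b), applied to even and odd $n$ separately, gives $b_n\le r(U)^{1+\theta_0/2}(\log T)^C$ for all but at most $2J$ values of $n\in[1,T)$. So, for any $n_0\ge1$,
\[
\sum_{n_0\le n<T}B_n\ll1+U^{3/2}r(U)\Bigl(\sup_{n\ge n_0}\frac{\log^C(n+2)}n+r(U)^{\theta_0/2}(\log T)^{C+1}\Bigr).
\]
The second term in the parentheses tends to $0$ as $U\to\infty$, and the first is small if $n_0$ is large. For fixed $n_0$, the sum $\sum_{0\le n<n_0}B_n$ stays bounded, because $G$ is analytic on the imaginary axis. This proves \eqref{eq:Bn}.

Next let $w(u)=uE(u)\e^{-\sigma u}$ for $u\ge0$ and $w(u)=0$ for $u<0$, so that $\hat w(t)=-G'(\sigma+\I t)$. Since $S$ is non-decreasing and $E$ is bounded, $E(u+h)-E(u)\ge-O(h)$ for $u,h\ge0$. On $[0,\infty)$ the factor $u\e^{-\sigma u}$ is at most $U$ and has Lipschitz constant $1$. Hence
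\[
w(u+h)-w(u)\ge-O(Uh)\qquad(u\in\R,\ h\ge0).
\]
To exploit this one-sided condition we use a device of Debruyne \cite{D1}. Take a real Schwartz function $\phi$ with $\int\phi=1$, $y\phi(y)\ge0$, and $\operatorname{supp}\hat\phi\subset[-1,1]$. A suitable multiple of $y\chi(y-1)^2$ will do, where $\chi\neq0$ is a real even Schwartz function with $\operatorname{supp}\hat\chi\subset[-1/2,1/2]$. The functions $w^\pm(u)=\int w(u\pm y/T)\phi(y)\dif y$ then satisfy
\begin{equation}\label{eq:sandwich}
w^-(u)-O(U/T)\le w(u)\le w^+(u)+O(U/T).
\end{equation}
By Fourier inversion,
\[
w^\pm(u)=\sum_{-T\le n<T}\e^{\I nu}w_n^\pm(u),\qquad w_n^\pm(u)=\frac1{2\pi}\int_n^{n+1}\hat w(t)\hat\phi(\mp t/T)\e^{\I(t-n)u}\dif t.
\]
Each $w_n^\pm$ has spectrum in $[0,1]$, so the Sobolev inequality and Plancherel's theorem give
\[
\sum_{l\in\mathbb Z}\sup_{[l,l+1]}|w_n^\pm|^2\ll\int_\R\bigl(|w_n^\pm|^2+|(w_n^\pm)'|^2\bigr)\dif u\ll B_n^2.
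\]
By Minkowski's inequality, \eqref{eq:sandwich}, and \eqref{eq:Bn},
\[
\Bigl(\sum_{U\le l<2U}\sup_{[l,l+1]}|w|^2\Bigr)^{1/2}\ll\sum_{-T\le n<T}B_n+\frac{U^{3/2}}T=o\bigl(U^{3/2}r(U)\bigr).
\]
As $|w|\gg U|E|$ on $[U,2U+1]$, the Cauchy-Schwarz inequality yields
\[
\sum_{U\le l<2U}E^*(l)=o(Ur(U)).
\]
By \eqref{eq:r}, $Ur(U)\le(U/u)^{\theta_0}ur(u)$ for $U\le u$, and $ur(u)\to\infty$. Summing over the powers of two $U\le u$, we therefore get $\sum_{0\le l\le u}E^*(l)=o(ur(u))$. Now \eqref{eq:average} gives $E(u)=o(r(u))$.
\end{proof}

\end{document}
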